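\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\etal}{\emph{et al.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum cycle bases of surface embedded graphs\\ by one Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of computing a minimum cycle basis of an undirected graph with $n$ vertices
and $m$ edges on a surface of genus~$g$.
Borradaile, Chambers, Fox, and Nayyeri solved it deterministically in
$O(n^\omega + 2^{2g}n^2 + m)$ time when the surface is orientable.
We give a simpler proof of their theorem.
An elementary counting argument shows that, once ties are broken and loops and parallel edges are
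set aside, the graph has only $O(n+g^3)$ isometric cycles.
It is therefore enough to sort these cycles by weight and run Gaussian elimination once.
This algorithm never consults the embedding, applies to non-orientable surfaces as well, and takes
$O((n+g^3)(n+g)^{\omega-1}+m)$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Minimum cycle basis}

Throughout, $G$ is a connected undirected graph with $n$ vertices, $m$ edges, and non-negative edge
weights.
A \EMPH{cycle} is a set of edges that has even degree at every vertex.
Under symmetric difference~$\oplus$, the cycles form a vector space of dimension $m-n+1$
over~$\Z_2$, called the \EMPH{cycle space}.
A \EMPH{minimum cycle basis} is a basis of this space whose total weight is as small as possible.
We fix a constant $2<\omega\le 3$ such that $k\times k$ matrices over~$\Z_2$ can be multiplied in
$O(k^\omega)$ time.\footnote{The convention $\omega>2$ is also in force in~\cite{BCFN}, where an
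$O(n^2\log n)$ term is absorbed into $O(n^\omega)$.}

Horton~\cite{Horton} showed that the problem can be solved by running the matroid greedy algorithm
on $O(nm)$ candidate cycles, and Golynski and Horton~\cite{GH} sped up the greedy step with fast
matrix multiplication.
Most later algorithms follow de Pina~\cite{dePina} and Kavitha \etal~\cite{KMMP} instead.
They maintain \emph{support vectors} orthogonal to a partial basis, and repeatedly search for the
lightest cycle that is not orthogonal to one of them.
For general graphs, this approach gives the deterministic $O(nm^2/\log n+n^2m)$ time bound of
Mehlhorn and Michail~\cite{MM} and the Monte Carlo $O(m^\omega)$ time bound of Amaldi
\etal~\cite{AIJMR}.
The latter authors restrict the search to \emph{isometric} cycles, which contain a shortest path
between any two of their vertices.
In a planar graph with unique shortest paths, these cycles nest~\cite{HM,AIJMR}, so their number is
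linear.

Borradaile, Chambers, Fox, and Nayyeri~\cite[Theorem~5.6]{BCFN} obtained a deterministic
$O(n^\omega+2^{2g}n^2+m)$ time algorithm for graphs on orientable surfaces of genus~$g$.
They prove that homologous isometric cycles do not cross, which leaves $O(n)$ candidates in each of
the $2^{2g}$ homology classes.
Gaussian elimination on that many candidates would take $O(2^{2g}n^\omega)$ time.
To avoid this product, they encode cycles by signatures taken from a tree-coforest decomposition,
maintain support vectors by divide and conquer, cut the surface along the cycles of each class to
build a region tree, and traverse all of these trees once per basis cycle.
Fox and Stanley~\cite{FS} improved the running time to $O(n^\omega+n^2g^2\log g+m)$ by adding to
this framework a theorem of Greene~\cite{Greene} on curves that pairwise cross at most once.

\subsection{Our results}

We show that there are far fewer candidates than the count by homology classes suggests.
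A simple graph of genus~$g$ with unique shortest paths has $O(n+g^3)$ isometric cycles.
Because the genus enters additively, plain elimination is already fast enough.
It finds a minimum cycle basis deterministically in
\[
  O\bigl((n+g^3)(n+g)^{\omega-1}+m\bigr)
\]
time, which is $O(n^\omega+2^{2g}n^2+m)$ for all $n$ and~$g$.
The time is $O(n^\omega+m)$ when $g=O(n^{1/3})$, and it is within the bound of Fox and Stanley when
$g\le n^{3-\omega}$.
The surface may be non-orientable, and the embedding need not be given.
(Borradaile \etal\ also describe a separate algorithm for minimum \emph{homology} bases.
Our subject is their cycle basis theorem, and we do not reprove that second result.)

The proof uses no signatures, support vectors, or region trees.
It never cuts the surface or asks whether two cycles cross.
The idea is to look at the isometric cycles through a single edge.
By Euler's formula, all but $O(g)$ of them pair up with another to bound an empty \emph{lens}.
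Each lens can be recovered from the corner at its tip, so the whole graph has only linearly many.
Two applications of this observation give the bound.
Beyond textbook material, we rely on two subroutines, neither of which concerns surfaces: the listing
of isometric cycles, which Borradaile \etal\ also use, and fast Gaussian elimination, which takes the
place of their fast matrix inversion.

Our contribution is the count.
The algorithm is Horton's greedy method, and Dhar, Natarajan, and Rathod~\cite[Section~3]{DNR} state
it in the same form as we do, with a randomized elimination routine, for general graphs.
Lemma~\ref{lem:twinless} adapts the familiar argument that a reduced cut locus has $O(g)$
branches~\cite{EW,CCE}, and the word ``lens'' is borrowed from the study of curve
arrangements~\cite{TT}.

Section~\ref{sec:prelims} collects standard facts about surfaces and isometric cycles.
Section~\ref{sec:basis} presents the algorithm, and Section~\ref{sec:counting} counts its candidates
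and concludes with the main theorem.

\section{Preliminaries}
\label{sec:prelims}

We first recall the little topology that we need; see Mohar and Thomassen~\cite{MT} for details.
A connected graph that can be drawn without crossings on a surface of genus~$g$, orientable or not
and with or without boundary, has a \EMPH{cellular} embedding (all faces are discs) on a closed
surface of Euler characteristic $2-\beta$ for some $\beta\le 2g$.
If $F$ is the set of faces, Euler's formula reads $n-m+|F|=2-\beta$.
For simple graphs it implies $m=O(n+g)$.

Each edge has two sides, possibly in the same face.
Given $R\subseteq F$, an edge is \EMPH{inside}~$R$ if both of its sides are in faces of~$R$, and
\EMPH{outside}~$R$ if neither is.
The remaining edges form the \EMPH{boundary}~$\partial R$.
Walking around a vertex shows that $\partial R$ is a cycle, and also that
\begin{equation}
  \label{eq:local}
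  \text{at a vertex not on $\partial R$, the edges are all inside $R$ or all outside $R$.}
  \tag{$*$}
\end{equation}
Cycles of the form $\partial R$ are \EMPH{null-homologous}.
The quotient of the cycle space by the null-homologous cycles is the \EMPH{homology space}.
The map $\partial$ is linear with kernel $\{\emptyset,F\}$, so the homology space has dimension
$(m-n+1)-(|F|-1)=\beta$.
The \EMPH{homology rank} of a set of cycles is the dimension of its span in the homology space.

Let $H$ be a subgraph of~$G$.
Two faces belong to the same \EMPH{region} of~$H$ if one can walk from one to the other, face by
face, crossing only edges that are not in~$H$.
Thus $\partial R\subseteq H$ exactly when $R$ is a union of regions.
An edge lies on the boundary of at most two regions, and if there is more than one region, then
each has non-empty boundary.

\begin{lemma}
  \label{lem:regions}
  If the cycle space of $H$ has dimension $k$ and homology rank $r$, then $H$ has $k-r+1$ regions.
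\end{lemma}
\begin{proof}
  The null-homologous cycles in $H$ form a space of dimension $k-r$.
  The map $\partial$ sends the unions of regions onto this space, with a one-dimensional kernel.
\end{proof}

\subsection{Isometric cycles}

We break ties lexicographically, following Hartvigsen and Mardon~\cite{HM}.
Number the edges, and add $2^i\varepsilon$ to the weight of edge~$i$, for a sufficiently small
$\varepsilon>0$.
Of two edge sets with equal original weight, the heavier is now the one containing the
highest-numbered edge of their symmetric difference.
All weights are positive, shortest paths are unique, and a minimum cycle basis for the new weights
is also one for the old weights.
We write $\sigma(u,v)$ for the shortest $u,v$-path and $T_x$ for the shortest path tree rooted
at~$x$.

We regard cycles as subgraphs, so their intersections include shared vertices.
A cycle is \EMPH{simple} if it is non-empty, connected, and $2$-regular.
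A simple cycle is \EMPH{isometric} if it contains $\sigma(u,v)$ for any two of its vertices $u$
and~$v$.
The next lemma is well known~\cite{Horton,HM,BSW}; we include its proof for completeness.

\begin{lemma}
  \label{lem:isometric}
  Suppose weights are positive and shortest paths are unique.
  \begin{itemize}
    \item[(a)] Every member of a minimum cycle basis is isometric.
    \item[(b)] Two distinct isometric cycles are disjoint or intersect in a path (possibly a single
      vertex).
    \item[(c)] In any set of isometric cycles through a common vertex, each cycle has a
      \EMPH{private edge} that lies on none of the others, and the set is a basis for the cycle
      space of its union.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) A member $\gamma$ is not the sum of two lighter cycles, since one of them could replace it.
  Hence $\gamma$ is simple.
  Let vertices $u$ and $v$ split $\gamma$ into paths $p$ and~$q$.
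  If neither is $\sigma(u,v)$, then $p\oplus\sigma(u,v)$ and $q\oplus\sigma(u,v)$ are two lighter
  cycles with sum~$\gamma$.

  (b) The intersection contains $\sigma(u,v)$ whenever it contains $u$ and $v$, so it is a connected
  proper subgraph of a simple cycle.

  (c) An isometric cycle through $x$ contains the path in $T_x$ to each of its vertices, so exactly
  one of its edges is missing from~$T_x$.
  It is the fundamental cycle of that edge, which is therefore private.
  Every cycle in the union is the sum of the fundamental cycles of its non-tree edges.
\end{proof}

\subsection{Sparsifying $G$}
\label{sec:sparsify}

In $O(n^2+m)$ time, we delete all loops, and all but the lightest edge between each pair of adjacent
vertices.
No shortest path changes.
The only possible isometric cycle through a deleted edge $uv$ is $\sigma(u,v)\cup\{uv\}$, and every
cycle basis has a member containing~$uv$.
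By Lemma~\ref{lem:isometric}(a), a minimum cycle basis consists of these cycles, one per deleted
edge, together with a minimum cycle basis of the remaining simple graph.
As in~\cite{BCFN}, we record the cycle of a deleted edge in constant time, as that edge and a
reference to a stored shortest path.

Until the statement of Theorem~\ref{thm:main}, we assume $G$ is simple, so that $m=O(n+g)$.

\section{Minimum Cycle Basis}
\label{sec:basis}

The algorithm calls two known deterministic subroutines.

\begin{lemma}[Amaldi \etal~\cite{AIJMR}]
  \label{lem:list}
  Consider a simple connected graph with positive weights and unique shortest paths.
  Given its $n$ shortest path trees, one can list each isometric cycle exactly once, as a root and a
  non-tree edge, in $O(nm)$ total time.
\end{lemma}

\begin{lemma}[Fast Gaussian elimination; see Jeannerod \etal~\cite{JPS}]
  \label{lem:gauss}
  Given an $a\times b$ matrix over~$\Z_2$, one can find in $O(a^{\omega-1}b)$ time its column rank
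  profile, that is, the columns that are not spanned by the columns to their left.
\end{lemma}

There are three steps.
\begin{enumerate}
  \item Compute all shortest path trees, and list the isometric cycles.
  \item Write their edge-incidence vectors as the columns of a matrix, in non-decreasing order of
    original weight.
  \item Return the cycles in the column rank profile.
\end{enumerate}

\begin{lemma}
  \label{lem:algorithm}
  If $G$ has $N$ isometric cycles, the algorithm finds a minimum cycle basis in
  $O((n+N)\,m^{\omega-1})$ time.
\end{lemma}
\begin{proof}
  The column rank profile is the output of the matroid greedy algorithm, so it is a lightest basis
  among the columns.
  By Lemma~\ref{lem:isometric}(a), the columns include a minimum cycle basis of~$G$.

  We compute each tree by Dijkstra's algorithm, which makes $O(m\log n)$ comparisons.
  Ties cost an extra logarithmic factor, as in~\cite{CCE}.
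  Indeed, each compared path is a path in the current tree followed by one edge.
  When a vertex joins the tree, we store its $2^j$th ancestor for every $j$, along with the highest
  edge number on the way to that ancestor.
  In $O(\log n)$ time, these pointers find the vertex where two paths diverge and the highest edge
  number on each path after that vertex.
  With Lemma~\ref{lem:list}, step~1 takes $O(nm\log^2 n)=O(nm^{\omega-1})$ time.
  Step~2 takes $O(Nm)$ time because $N\le nm$, and step~3 takes $O(Nm^{\omega-1})$ time by
  Lemma~\ref{lem:gauss}.
\end{proof}

\section{Counting Cycles}
\label{sec:counting}

It remains to prove $N=O(n+g^3)$.
Nothing in this section is computed by the algorithm.

We may assume that $G$ is cellularly embedded and has maximum degree at most~$3$.
To arrange the latter, expand each vertex of degree $\delta>3$ into a small tree with $\delta-3$ new
edges, drawn in a disc around the vertex.
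This at most triples the number of edges.
Give the new edges a sufficiently small positive weight.
The shortest path from a vertex in the tree of $u$ to a vertex in the tree of $v$ is then the unique
simple path between them that contracts to $\sigma(u,v)$.
So shortest paths remain unique, and distinct isometric cycles expand to distinct isometric cycles.

\subsection{Lenses}

Let $\mathcal{C}$ be \emph{any} set of isometric cycles.
For an edge $e$, let $\mathcal{C}_e$ be the set of cycles in $\mathcal{C}$ that contain~$e$, let
$H_e$ be their union, and let $r_e\le\beta$ be their homology rank.
A \EMPH{lens} at $e$ is a region $R$ of $H_e$ such that $e$ is outside $R$ and
$\partial R=\gamma\oplus\gamma'$ for two distinct cycles $\gamma,\gamma'\in\mathcal{C}_e$.
We then call $\gamma$ and $\gamma'$ \EMPH{twins}.
One may picture two cycles that run together through $e$, fork, pass on either side of~$R$, and
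rejoin.
A cycle of $\mathcal{C}$ is \EMPH{twinless} if it has no twin at any edge.

\begin{lemma}
  \label{lem:twinless}
  Each edge $e$ lies on at most $2r_e+2$ twinless cycles of~$\mathcal{C}$.
\end{lemma}
\begin{proof}
  Let $k=|\mathcal{C}_e|$, and suppose $s$ of these cycles are twinless.
  We may assume $k>r_e$.
  By Lemmas~\ref{lem:regions} and~\ref{lem:isometric}(c), $H_e$ has $k-r_e+1\ge2$ regions, and $e$
  is outside at least $k-r_e-1$ of them.
  The boundary of each such region is a sum of cycles in~$\mathcal{C}_e$.
  The number of terms is positive, and it is even because every term contains $e$ while the sum does
  not.
  Let the region divide one unit of charge equally among these terms.

  A cycle is charged only by regions that have its private edge on their boundary, hence at most
  twice.
  Each charge is at most $1/2$.
  A region with exactly two terms is a lens, so each charge to a twinless cycle is at most~$1/4$.
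  Therefore $k-r_e-1\le (k-s)+s/2$, which gives $s\le 2r_e+2$.
\end{proof}

\begin{lemma}
  \label{lem:twins}
  At most $2m$ cycles of $\mathcal{C}$ have a twin.
\end{lemma}
\begin{proof}
  Let $R$ be a lens at $e$ with $\partial R=\gamma\oplus\gamma'$.
  By Lemma~\ref{lem:isometric}(b), $p=\gamma\cap\gamma'$ is a path containing~$e$.
  Its interior vertices are not on $\partial R$.
  By~\eqref{eq:local}, all edges of $p$, and all edges at interior vertices of $p$, are outside~$R$.
  In particular, no edge of $\gamma\cup\gamma'$ is inside~$R$.
  Let $a$ be either endpoint of~$p$, and let $e'$ be the edge of $p$ at~$a$.
  We claim that \emph{$R$ is also a region of~$H_{e'}$.}

  Consider a cycle $\eta\in\mathcal{C}$ that contains $e'$ but not~$e$.
  Between $e'$ and $e$, it leaves $p$ at an interior vertex, along an edge that is outside $R$ and
  not in $\gamma\cup\gamma'$.
  The paths $\eta\cap\gamma$ and $\eta\cap\gamma'$ both contain $e'$, so their union is a single
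  subpath of~$\eta$.
  The other edges of $\eta$ thus form a path $q$ whose interior vertices avoid $\gamma\cup\gamma'$.
  We just saw that one edge of $q$ is outside $R$, so by~\eqref{eq:local} they all are.
  Hence no edge of $\eta$ is inside~$R$.

  It follows that every edge of $H_{e'}$ inside $R$ belongs to~$H_e$.
  The walks that connect the faces of $R$ without crossing $H_e$ therefore do not cross $H_{e'}$
  either.
  Since $\partial R\subseteq\gamma\cup\gamma'\subseteq H_{e'}$, the claim follows.

  Vertex $a$ lies on $\partial R$ and has three corners.
  The two corners beside $e'$ are not in~$R$, so the third is.
  Thus the pair $(a,e')$ determines $R$: it is the region of $H_{e'}$ containing the corner of $a$
  opposite~$e'$.
  It also determines $\{\gamma,\gamma'\}$, because $\partial R$ has only one expression in the
  basis~$\mathcal{C}_{e'}$.
  There are $2m$ incident vertex-edge pairs, and each pair of twins takes up two of them, one at each
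  end of~$p$.
  So there are at most $m$ pairs of twins.
\end{proof}

\subsection{Isometric cycles in surface embedded graphs}

We now apply the two lemmas twice.
The first application leaves $O(g)$ cycles on each edge.
After discarding a few more cycles, we can bring every $r_e$ down to at most~$1$, and the second
application leaves only four cycles on each edge.

\begin{lemma}
  \label{lem:count}
  A simple connected $n$-vertex graph with positive weights and unique shortest paths that embeds on
  a surface of genus $g$ has $O(n+g^3)$ isometric cycles.
\end{lemma}
\begin{proof}
  As above, assume the maximum degree is at most~$3$; the number of edges is still $m=O(n+g)$.
  Let $d=2\beta+2$.
  Take $\mathcal{C}$ to be the set of all isometric cycles, and discard the at most $2m$ cycles that
  have a twin.
  By Lemma~\ref{lem:twinless}, each edge lies on at most $d$ of the remaining cycles.
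  Hence at most $m$ of them have more than $d$ edges.
  Discard those too, and call the rest \EMPH{short}.

  If two short cycles share an edge and together have homology rank~$2$, call their union a
  \EMPH{theta}.
  A theta has at most $2d$ edges.
  By Lemma~\ref{lem:isometric}(b), it consists of three internally disjoint paths with common
  endpoints.
  Each of its three non-empty cycles consists of two of these paths, and none is null-homologous.
  Choose a maximal collection of edge-disjoint thetas, say $t$ of them, and let $H$ be their union.
  They are vertex-disjoint, since degrees are at most~$3$.

  We claim $t\le 2\beta$.
  Suppose not.
  The cycle space of $H$ has dimension $2t$, so $H$ has at least $2t-\beta+1\ge2$ regions by
  Lemma~\ref{lem:regions}.
  The boundary of a region is a non-empty null-homologous cycle, so it cannot lie in a single theta.
  It therefore contains at least four of the $3t$ paths.
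  Each path is on at most two boundaries, so $4(2t-\beta+1)\le 6t$.
  This gives $t\le 2\beta-2$, a contradiction.

  Thus $H$ has at most $4\beta d$ edges, and at most $4\beta d^2$ short cycles share an edge
  with~$H$.
  Discard them, and now let $\mathcal{C}$ be the set of surviving short cycles.
  By maximality, no two of them form a theta, so for this new set $r_e\le1$ at every edge~$e$.
  By Lemmas~\ref{lem:twins} and~\ref{lem:twinless}, at most $2m$ of its cycles have a twin, and each
  edge lies on at most four of the others.
  Hence $|\mathcal{C}|\le 6m$.
  Altogether there are at most $2m+m+4\beta d^2+6m=O(n+g^3)$ isometric cycles.
\end{proof}

The term $g^3$ cannot be replaced by anything of smaller order than $g^{3/2}$: the complete graph
with unit weights has genus $O(n^2)$ and $\binom{n}{3}$ isometric cycles.
We close by combining the count with the algorithm.

\begin{theorem}
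  \label{thm:main}
  Suppose a connected graph with $n$ vertices, $m$ edges, and non-negative weights embeds on an
  orientable or non-orientable surface of genus~$g$.
  Loops and parallel edges are allowed.
  A minimum cycle basis can be found deterministically, without access to the embedding, in time
  \[
    O\bigl((n+g^3)(n+g)^{\omega-1}+m\bigr),
  \]
  and in particular in $O(n^\omega+2^{2g}n^2+m)$ time.
\end{theorem}
\begin{proof}
  Section~\ref{sec:sparsify} reduces the problem in $O(n^2+m)$ time to a simple graph with $O(n+g)$
  edges.
  Lemmas~\ref{lem:algorithm} and~\ref{lem:count} then give the first bound.
  Since $\omega\le3$, we have $(n+g^3)(n+g)^{\omega-1}=O(n^\omega+g^5n^2)$, and $g^5=O(2^{2g})$.
\end{proof}

\end{document}
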